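# Agnostic Learning in the Plane in Nearly Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A simple planar shape can be agnostically learned to excess error $\varepsilon$ from about $\varepsilon^{-2}$ examples, but the known learners for triangles, convex polygons and convex sets run polynomially longer. Eden, Glinskih and Raskhodnikova asked whether this gap is inherent, and whether improper learners can be faster. We show that improper learners close the gap. For every $k$, we learn convex $k$-gons under arbitrary distributions from the optimal number $O((k+\log(1/\delta))/\varepsilon^2)$ of examples, in time nearly linear in that number when $\delta$ is constant. For triangles, this lowers the running time from $\tilde O(\varepsilon^{-6})$ to $\tilde O(\varepsilon^{-2})$. We also learn every class of planar semialgebraic sets of bounded complexity, under arbitrary distributions, in time $O(\varepsilon^{-2-\eta})$ for any fixed $\eta>0$. Convex sets under the uniform distribution are learned in time $\tilde O(\varepsilon^{-2})$.

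Properness is a real obstacle. A learner for triangles that outputs a convex polygon in time $O(\varepsilon^{-\alpha})$ would detect $3q$-cliques in time $\tilde O(n^{\alpha(q+1)})$, and so would an equally fast tolerant tester. Reaching $\alpha=2$ would give the clique exponent that is currently expected only from quadratic-time matrix multiplication.

## 1 Introduction

In agnostic learning [Hau92, KSS94], a learner sees labeled examples from an arbitrary distribution and must predict almost as well as the best concept in a given class. VC theory determines how many examples this takes. It says little about running time, even in the plane.

For halfplanes the two agree up to logarithmic factors: Matheny and Phillips [MP21] achieve time $\tilde O(\varepsilon^{-2})$. For richer shapes the known bounds are far apart. Dobkin and Gunopulos [DG95] learn triangles in time $\tilde O(\varepsilon^{-10})$, and Fischer and Kwek [FK96] learn convex $k$-gons in time $O(\varepsilon^{-12})$ for constant $k$. Eden, Glinskih and Raskhodnikova [EGR25] obtain time $\tilde O(\varepsilon^{-2k})$ for $k$-gons. For convex sets under the uniform distribution on a square, they improve the $\tilde O(\varepsilon^{-8})$ bound of Berman, Murzabulatov and Raskhodnikova [BMR22] to $\tilde O(\varepsilon^{-5})$. All of these learners are *proper*: they output a member of the class. The main question of [EGR25] is whether a gap between time and sample complexity is inherent for these and other natural classes. They also ask whether dropping properness helps.

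We show that there is no polynomial gap for any of these classes, or for any other planar class of bounded algebraic complexity. Our learner for convex $k$-gons has optimal sample complexity and nearly optimal running time in both $k$ and $\varepsilon$ (Theorem 3.1). Our second learner handles discs, ellipses, nonconvex polygons, polynomial threshold functions and their Boolean combinations (Theorem 4.1). Its exponent does not grow with the number of parameters of the class. The same method handles convex sets (Theorem 4.2).

| Class | Prior running time | Our sample size | Our running time |
|---|---|---|---|
| Triangles | $\tilde O(\varepsilon^{-6})$ [EGR25] | $O(\varepsilon^{-2})$ | $\tilde O(\varepsilon^{-2})$ |
| Convex $k$-gons | $\tilde O(\varepsilon^{-\min\{2k,12\}})$, fixed $k$ [EGR25, FK96] | $O(k\varepsilon^{-2})$ | $\tilde O(k\varepsilon^{-2})$ |
| Discs | $\tilde O(\varepsilon^{-3})$ [MP21] | $O(\varepsilon^{-2-\eta})$ | $O(\varepsilon^{-2-\eta})$ |
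| Degree-$D$ threshold functions | $\tilde O(\varepsilon^{-D(D+3)/2})$ [MP21] | $O(\varepsilon^{-2-\eta})$ | $O(\varepsilon^{-2-\eta})$ |
| Convex sets, uniform marginal | $\tilde O(\varepsilon^{-5})$ [EGR25] | $\tilde O(\varepsilon^{-2})$ | $\tilde O(\varepsilon^{-2})$ |

*Table 1: Bounds for constant $\delta$, $D$ and $\eta>0$. Our learners are improper. Every row requires $\Omega(\varepsilon^{-2})$ examples, and the second requires $\Omega(k\varepsilon^{-2})$.*

We then show why proper learners are harder to speed up. Clique detection reduces to learning triangles with a convex hypothesis (Theorem 5.1). The best published bound we know for $3q$-cliques is $n^{\omega q+o(1)}$ [NP85], where $\omega\le 9/4$ is the matrix multiplication exponent [Ope26]. A proper learner with exponent $\alpha<9/4$ would improve on $n^{9q/4}$ for large $q$. Our reduction uses no algebraic algorithms, so a combinatorial proper learner with $\alpha<3$ would refute the combinatorial clique hypothesis.

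### 1.1 Our Techniques

Both learners cut the plane hierarchically into cells, fit a simple hypothesis in each cell, and choose disjoint cells by penalized empirical risk minimization. The choices in different cells need not fit together, so this optimization takes linear time. The difficulty is to keep so free a hypothesis from overfitting a sample of size about $\varepsilon^{-2}$.

**Agnostic learner for $k$-gons.** The cells are vertical strips. In a strip that contains no vertex, a convex polygon is a trapezoid. We find a nearly best trapezoid by a single pass through an arrangement of lines, without enumerating pairs of sides. At each scale, only $k$ strips contain a vertex and need refining, and their total mass falls geometrically. The sampling error, the penalties and the cost of the arrangements therefore all form geometric series.

**Agnostic learner for semialgebraic sets.** Suppose the plane is cut into $n$ cells of equal mass. With $m$ examples, the sampling error in one cell is about $1/\sqrt{nm}$. In the plane, the cells can be chosen so that each curve of bounded degree crosses about $\sqrt n$ of them, whatever the distribution. The cells along the boundary of the target then contribute an error of about $1/\sqrt m$, which does not depend on $n$. We can thus refine all the way to cells of mass about $\varepsilon^2$, where constant labels suffice.

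**Reduction from cliques.** We place weighted points on rays from the origin. Three integers specify a triangle with vertices on three fixed rays. The positions at which its sides cross other rays are linear forms in these integers. By the Chinese remainder theorem, each form can test one edge of a clique. Convexity implies that no other convex set does better than a triangle.

### 1.2 Implications for Property Testing

A distribution-free *distance approximation* algorithm for a class gets samples from a distribution on the plane and query access to a Boolean function. It must estimate, within $\pm\varepsilon$, the least probability with which the function disagrees with a member of the class. This task is essentially equivalent to tolerant testing [PRR06].

Ferreira Pinto Jr., Palit and Raskhodnikova [FPR26] list triangles among the properties with an unexplained gap between query and time complexity. Theorem 5.1 applies to distance approximation for triangles and for convex $k$-gons. Unless clique detection can be substantially improved, estimating the error of the best triangle takes polynomially longer than finding a classifier that matches this error.

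### 1.3 Open problems and future directions

We do not determine the exponent of proper learning. Theorem 5.1 is a reduction, and it gives a polynomial gap only as long as cliques stay hard. Several related hypotheses were recently refuted [AV26, Fis26], so we state it as an implication between algorithms. The reduction also uses a highly nonuniform distribution. Proper learning of convex sets under the uniform distribution might still be possible in time $\tilde O(\varepsilon^{-2})$. Other natural goals are to remove $\eta$ from Theorem 4.1 and to find the best exponent for improper learning in three dimensions.

### 1.4 Related Work

Penalized pruning of a tree of cells is a standard statistical method. Algorithm 2 below uses the square-root penalty of Scott and Nowak [SN06], who analyzed dyadic trees under marginals of bounded density. Theorem 4.2 is essentially a consequence of their method, and we include it to complete the comparison with [EGR25]. Fitting linear pieces inside the cells goes back to Donoho's wedgelets [Don99]. The distribution-free guarantees of Theorems 3.1 and 4.1 are, to our knowledge, new. Bshouty et al. [BGM+98] gave polynomial-time improper learners for geometric concepts under random classification noise.

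Partitions with low crossing number come from range searching [CW89, Mat92]. We use the polynomial partitions of Guth and Katz [GK15], organized into a tree as by Agarwal, Matoušek and Sharir [AMS13].

Backurs, Dikkala and Tzamos [BDT16] reduced weighted clique problems to maximum-weight boxes. Encoding arithmetic constraints by the places where a line crosses several others goes back to Gajentaan and Overmars [GO95]. In [FPR26], $k$-SUM is reduced to distance approximation for halfspaces, giving a gap in dimension at least four.

## 2 Preliminaries

### 2.1 Agnostic Learning

We identify a concept with the set of points it labels 1. Examples $(p,y)\in\mathbb R^2\times\{0,1\}$ are drawn i.i.d. from an unknown distribution $\mathcal D$. We write $p=(p_1,p_2)$ and call $p_1$ the abscissa. The error of a set $X$ is $err_{\mathcal D}(X)=\Pr[\mathbf 1_X(p)\ne y]$.

An *agnostic learner* for a class $\mathcal C$ takes $\varepsilon,\delta\in(0,1/2)$ and, with probability at least $1-\delta$, outputs a set $H$ with
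$$err_{\mathcal D}(H)\le\inf_{C\in\mathcal C}err_{\mathcal D}(C)+\varepsilon .$$
Running times are expected times on a real RAM. In Section 4 we also assume, as is usual for semialgebraic range searching, that constant-size problems of real algebra take constant time.

### 2.2 Geometric Properties

Let $\mathcal C_k$ be the class of closed convex polygons with at most $k$ vertices. Its VC-dimension is $2k+1$ [DG95]. Hence every learner for it, proper or not, needs $\Omega((k+\log(1/\delta))/\varepsilon^2)$ examples [SB14, Theorem 6.8].

A set has *complexity at most $t$* if membership in it is determined by the signs of at most $t$ polynomials of degree at most $t$. A set $C$ *splits* a set $X$ if $X$ meets both $C$ and its complement.

A *cell forest* is a rooted forest whose nodes are nonempty sets. The roots are pairwise disjoint, and the children of a node are pairwise disjoint subsets of it. An *antichain* is a set of nodes none of which is an ancestor of another. Given scores on the nodes, an antichain of maximum total score is found in linear time by the recurrence
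$$best(v)=\max\Big\{score(v),\ \sum_{u\text{ child of }v}best(u)\Big\}.$$

### 2.3 Empirical Risk and Discrepancy

Let $\mu(X)=\Pr[p\in X]$ and $\sigma(X)=\mathbb E[(2y-1)\mathbf 1_X(p)]$. Let $\hat\mu$ and $\hat\sigma$ be their empirical versions on a sample of size $m$. We call $\sigma$ the *discrepancy*. It is additive over disjoint sets, and
$$err_{\mathcal D}(X)=\Pr[y=1]-\sigma(X).$$
The learner's goal is therefore to maximize $\sigma$ up to an additive $\varepsilon$. For one fixed set $X$, Hoeffding's inequality gives $\Pr[\hat\sigma(X)<\sigma(X)-\tau]\le e^{-m\tau^2/2}$.

### 2.4 Uniform Convergence

We need the fact that sets of small mass have small sampling error.

**Theorem 2.1** (Li, Long and Srinivasan [LLS01]). *There is a constant $c$ such that the following holds for $a,\nu\in(0,1]$ and every family of VC-dimension at most $d$. If $m\ge \frac{c}{a^2\nu}\big(d\ln\frac2\nu+\ln\frac1\delta\big)$, then with probability at least $1-\delta$, the probability $q$ and the empirical frequency $\hat q$ of every set in the family satisfy $|\hat q-q|\le a(\hat q+q+\nu)$.*

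**Corollary 2.2.** *There is a constant $c_0\ge2$ such that the following holds for $0<\gamma\le\beta\le1$ and every family $\mathcal F$ of planar sets of VC-dimension at most $d$. If*
$$m\ge c_0\,\frac{\beta}{\gamma^2}\Big(d\ln\frac2\beta+\ln\frac1\delta\Big),$$
*then with probability at least $1-\delta$, every $X\in\mathcal F$ with $\min\{\mu(X),\hat\mu(X)\}\le\beta$ satisfies $|\hat\sigma(X)-\sigma(X)|\le\gamma$.*

*Proof.* Apply Theorem 2.1 to the sets $X\times\{0\}$ and to the sets $X\times\{1\}$, with $\nu=\beta$ and $a=\gamma/(12\beta)$. For $X$ as in the statement, each label satisfies $\hat q+q\le2\beta+|\hat q-q|$. Hence $|\hat q-q|\le 3a\beta/(1-a)\le\gamma/2$. Add the bounds for the two labels. ∎

## 3 Agnostic Learner for $k$-gons

**Theorem 3.1.** *For all $k\ge3$, Algorithm 1 is an agnostic learner for $\mathcal C_k$ under every distribution. It uses $m=O\big((k+\log\frac1\delta)/\varepsilon^2\big)$ examples and time $O(m\log^{O(1)}m\cdot\log\frac1\delta)$. Its hypothesis is a disjoint union of $O(k/\varepsilon)$ trapezoids and can be evaluated in time $O(\log(k/\varepsilon))$.*

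For an affine function $\ell:\mathbb R\to\mathbb R$, let $B(\ell)=\{p:p_2\le\ell(p_1)\}$.

**Definition 3.2** (Trapezoids and bands). Let $I$ be an open interval or a single real number.

- A *trapezoid over $I$* is a set $(B(\ell')\setminus B(\ell))\cap(I\times\mathbb R)$. The two lines may cross.
- A *band over $I$* is either the empty set or a set $\{p:p_1\in I,\ \ell(p_1)\le p_2\le\ell'(p_1)\}$ with $\ell\le\ell'$ on $I$.

An example is *over $I$* if its abscissa lies in $I$.

**Algorithm 1: Agnostic learner for $k$-gons**

1. Set $\tau=\varepsilon/52$, $J=\lceil\log_2(1/\tau)\rceil$ and $\gamma_j=\tau2^{-j/4}$. Draw $m=\lceil c(k+\ln\frac1\delta)/\varepsilon^2\rceil$ examples, for a large constant $c$.
2. Build a cell forest on the horizontal axis.
   - Cut the axis at the sample abscissae of ranks $\lceil im/k\rceil$, for $1\le i<k$. The resulting open intervals and cut points form level 0.
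   - For $j<J$, cut each open interval of level $j$ at the median of its sample abscissae. The two open intervals and the cut point are its children.
   - Throughout, discard nodes with no example over them.
3. For each node $I$ of level $j$, find a trapezoid $T_I$ over $I$ such that $\hat\sigma(T_I)\ge\hat\sigma(Q)-\gamma_j/k$ for every band $Q$ over $I$. Set $score(I)=\hat\sigma(T_I)-\gamma_j/k$.
4. Find an antichain $\mathcal A$ of maximum score. Return $H=\bigcup_{I\in\mathcal A}T_I$.

Level $j$ has at most $k2^j$ open intervals, each with at most $n_j=m2^{-j}/k$ examples over it. A cut point of level $j\ge1$ has at most $2n_j$ examples over it. We will also use
$$\sum_{j\ge0}\gamma_j\le7\tau. \tag{1}$$

### 3.1 A Nearly Optimal Trapezoid

Step 3 uses the following data structure. Repeated points are handled by symbolic perturbation.

**Theorem 3.3** (Matheny and Phillips [MP21]). *Given $n$ points in the plane and $\gamma\in(0,1)$, one can build in expected time $O(n+\gamma^{-2}\log^{O(1)}(2/\gamma))$ a data structure with query time $O(\log(2/\gamma))$. With probability at least $9/10$, it returns the number of points in every query halfplane up to an additive $\gamma n$.*

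**Lemma 3.4.** *Given $n$ examples over $I$, let $D(X)$ be the number of positive minus the number of negative examples in $X$. For $\gamma\in(0,1)$, one can find in expected time $O(n+\gamma^{-2}\log^{O(1)}(2/\gamma))$ a trapezoid $T$ over $I$ such that, with probability at least $1/2$, $D(T)\ge D(Q)-\gamma n$ for every band $Q$ over $I$.*

*Proof.* Let $\gamma'=\gamma/9$ and $F(\ell)=D(B(\ell))$. Choose a set $N$ of $O(\gamma^{-1}\log(2/\gamma))$ random example points. By the $\varepsilon$-net theorem [HW87], the following holds with probability at least $9/10$:

$(\ast)$ Every set $B(\ell')\setminus B(\ell)$ that misses $N$ contains at most $\gamma'n$ examples.

View the function $\ell(x)=ax+b$ as a point $(a,b)$. Each $p\in N$ defines the line $ap_1+b=p_2$. Build the arrangement of these lines in time $O(|N|^2)$ [EOS86]. The set $N\cap B(\ell)$ is constant on each two-dimensional face $f$; call it $N_f$. Pick a point $\ell_f$ inside each face. If faces $f$ and $g$ share an edge and $N_f\subset N_g$, draw an arc from $f$ to $g$. The result is an acyclic graph of size $O(|N|^2)$.

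Apply Theorem 3.3 separately to the positive and the negative examples. With probability at least $8/10$, this gives estimates with $|\tilde F(f)-F(\ell_f)|\le\gamma'n$ for all faces $f$. One pass in topological order finds a pair $(f,g)$ that maximizes $\tilde F(g)-\tilde F(f)$ subject to $g$ being reachable from $f$. We allow $g=f$. Output the trapezoid $T$ over $I$ given by $B(\ell_g)\setminus B(\ell_f)$. All of this fits within the stated time.

Assume that $(\ast)$ holds and the estimates are accurate. Since $N_f\subseteq N_g$, the set $B(\ell_f)\setminus B(\ell_g)$ misses $N$. Therefore
$$D(T)=F(\ell_g)-F(\ell_f)+D\big(B(\ell_f)\setminus B(\ell_g)\big)\ge\tilde F(g)-\tilde F(f)-3\gamma'n. \tag{2}$$
The maximum $\tilde F(g)-\tilde F(f)$ is nonnegative, so (2) settles the case of the empty band.

Now let $Q$ be a band with sides $\ell\le\ell'$. Lower $\ell$ and raise $\ell'$ slightly, and then perturb both generically. We can ensure that:

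- $\ell<\ell'$ at every sample abscissa, and $D(Q)=F(\ell')-F(\ell)$;
- $\ell$ and $\ell'$ lie inside faces $f^*$ and $g^*$;
- the segment from $\ell$ to $\ell'$ avoids the vertices of the arrangement.

Along this segment, the value of the function increases at every sample abscissa. Points of $N$ thus only enter $B(\cdot)$, so $g^*$ is reachable from $f^*$. By $(\ast)$, applied to both set differences, $F(\ell)$ and $F(\ell_{f^*})$ differ by at most $2\gamma'n$. The same holds for $\ell'$ and $\ell_{g^*}$. Hence
$$D(Q)\le\tilde F(g^*)-\tilde F(f^*)+6\gamma'n\le\tilde F(g)-\tilde F(f)+6\gamma'n.$$
Together with (2), this gives $D(T)\ge D(Q)-9\gamma'n$. ∎

### 3.2 Empirical Risk is Accurate for Unions of Trapezoids

Let $\mathcal U_k$ be the family of unions of at most $k$ trapezoids over pairwise disjoint intervals or points. This family does not depend on the sample.

**Claim 3.5.** *The VC-dimension of $\mathcal U_k$ is less than $40k$.*

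*Proof.* Sort $n=40k$ points by abscissa. The intervals select $k$ disjoint, possibly empty, runs of consecutive points. There are at most $\binom{n+2k}{2k}\le(21e)^{2k}$ choices of runs.

The sets $B(\ell)$ have VC-dimension 2. On a run of $s_i$ points, trapezoids therefore cut out at most $(s_i+1)^4$ subsets. By the AM-GM inequality, $\prod_i(s_i+1)^4\le41^{4k}$. Since $(21e)^2\cdot41^4<2^{40}$, the points are not shattered. ∎

**Lemma 3.6.** *With probability at least $1-\delta/4$, the output of Algorithm 1 satisfies $\sigma(H)\ge score(\mathcal A)-7\tau$.*

*Proof.* Let $\beta_j=\min\{1,2^{1-j}\}$. For $j\le J$ we have $\gamma_j\le\tau\le\beta_j$. Apply Corollary 2.2 to $\mathcal U_k$ with parameters $\beta_j$, $\gamma_j$ and failure probability $\delta2^{-j-3}$. The required sample size is
$$O\Big(\frac{2^{-j/2}}{\tau^2}\big(k(j+1)+\ln\tfrac1\delta\big)\Big),$$
which is at most $m$ for every $j$ when $c$ is large enough. So with probability at least $1-\delta/4$, the conclusion of the corollary holds for all $j\le J$.

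Suppose $\mathcal A$ has $t_j$ nodes of level $j$. Divide them into at most $t_j/k+1$ groups of at most $k$ nodes. The trapezoids of one group form a member of $\mathcal U_k$ with empirical mass at most $\beta_j$. Its sampling error is therefore at most $\gamma_j$. The groups are disjoint, so
$$\sigma(H)\ge\hat\sigma(H)-\sum_j\Big(\frac{t_j}k+1\Big)\gamma_j=score(\mathcal A)-\sum_j\gamma_j.$$
The lemma follows from (1). ∎

### 3.3 The Proof of Theorem 3.1

**Implementing Step 3.** Over a cut point, a best vertical segment is found exactly by sorting and a maximum-subarray scan. Over an open interval of level $j$, apply Lemma 3.4 with
$$\gamma=\frac{\gamma_jm}{kn_j}=\tau2^{3j/4}.$$
This is less than 1, because $\tau<2^{1-J}$ and $J\ge6$. Repeat $O(\log(m/\delta))$ times, evaluate each result exactly, and keep the best. There are $O(k/\varepsilon)=O(m)$ nodes, so Step 3 succeeds at all of them with probability at least $1-\delta/4$.

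**Running time.** One repetition over all open intervals of level $j$ takes time
$$O\big(m+k2^j\cdot\tau^{-2}2^{-3j/2}\log^{O(1)}(1/\tau)\big)=O(m\log^{O(1)}m).$$
There are $O(\log(1/\varepsilon))$ levels, and the other steps take time $O(m\log^2m)$. This gives the stated bound. The hypothesis is evaluated by binary search on the abscissa.

**Correctness.** Fix $P\in\mathcal C_k$ with $\sigma(P)\ge\sup_{C\in\mathcal C_k}\sigma(C)-\tau$. With probability at least $1-\delta/4$, we have $\hat\sigma(P)\ge\sigma(P)-\tau$. Assume this event, the success of Step 3, and the conclusion of Lemma 3.6.

Call a node *bad* if it is an open interval containing the abscissa of a vertex of $P$, and *good* otherwise. Each level has at most $k$ bad nodes, and every ancestor of a bad node is bad. Let $\mathcal A^*$ consist of the good nodes that are roots or have a bad parent. It is an antichain with at most $3k$ nodes per level.

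Every example is over a node of $\mathcal A^*$ or over a bad node of level $J$. There are at most $kn_J\le\tau m$ examples of the second kind. For a good node $I$, the set $P\cap(I\times\mathbb R)$ is a band. Hence
$$score(\mathcal A)\ge score(\mathcal A^*)\ge\hat\sigma(P)-\tau-\sum_j3k\cdot\frac{2\gamma_j}k\ge\hat\sigma(P)-43\tau.$$
By Lemma 3.6,
$$\sigma(H)\ge\hat\sigma(P)-50\tau\ge\sup_{C\in\mathcal C_k}\sigma(C)-52\tau.$$
Since $52\tau=\varepsilon$, the theorem follows. ∎

**Remark.** The antichain $\mathcal A^*$ has at most $3k(J+1)$ nodes, so the proof is unchanged if Step 4 considers only antichains of that size. The knapsack recurrence on the forest does this in time $\tilde O(k^2/\varepsilon)$. Thus, for $k\le1/\varepsilon$, the hypothesis can be taken to have only $O(k\log(1/\varepsilon))$ trapezoids.

## 4 Agnostic Learner for Semialgebraic Sets and Convex Sets

**Theorem 4.1.** *Fix $t$ and $\eta>0$. The class of all planar sets of complexity at most $t$ is agnostically learnable under every distribution with $O(\varepsilon^{-2-\eta}\log\frac1\delta)$ examples and time. The hypothesis can be evaluated in time $O(\log\frac1\varepsilon)$.*

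**Theorem 4.2.** *If the marginal distribution is uniform on $[0,1]^2$, then the convex subsets of the square are agnostically learnable with $m=O(\varepsilon^{-2}\log^2\frac1\varepsilon\log\frac1{\varepsilon\delta})$ examples in time $O(m\log\frac1\varepsilon)$.*

Both learners build a cell forest in the plane, with levels $1,\dots,J$, and then run the following algorithm.

**Algorithm 2: Penalized selection of cells**

*Input:* a sample, a cell forest, and penalties $\pi_1,\dots,\pi_J$.

1. Give each node $v$ of level $j$ the score $\hat\sigma(v)-\pi_j$.
2. Return the union $H$ of an antichain of maximum score.

For a set $C$, let $\mathcal A(C)$ be the antichain of nodes that are contained in $C$ and have no proper ancestor contained in $C$. Let $U(C)$ be their union and $\Pi(C)$ the sum of their penalties. A node of $\mathcal A(C)$ is either a root or a child of a node split by $C$.

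**Claim 4.3.** *If $|\hat\sigma(v)-\sigma(v)|\le\pi_j$ for every $j$ and every node $v$ of level $j$, then every set $C$ satisfies*
$$\sigma(H)\ge\hat\sigma(U(C))-\Pi(C)\ge\sigma(U(C))-2\Pi(C).$$

*Proof.* By the assumption, $\sigma(H)$ is at least the score of the chosen antichain. That score is at least the score of $\mathcal A(C)$, which equals $\hat\sigma(U(C))-\Pi(C)$. The second inequality uses the assumption on the nodes of $\mathcal A(C)$. ∎

### 4.1 A Partition that Few Curves Split

Write $Z(f)$ for the real zero set of a polynomial $f$. We use two known facts.

- For every finite multiset $R$ in the plane and every $r\ge1$, there is a nonzero polynomial $f$ of degree $O(\sqrt r)$ such that each connected component of $\mathbb R^2\setminus Z(f)$ contains at most $|R|/r$ points of $R$ [GK15]. The ham-sandwich proof allows multiplicities.
- If $g\ne0$ has degree at most $t$, then $Z(g)$ meets $O_t(\deg f)$ components of $\mathbb R^2\setminus Z(f)$ [ST12, Theorem A.2].

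The next lemma also handles the points on $Z(f)$, which may carry all the mass.

**Lemma 4.4.** *There are constants $c_t\ge1$, depending only on $t$, with the following property. For every fixed $r\ge2$ there are a constant $b$ and an algorithm that takes a multiset of $n$ points and, in expected time $O(n)$, partitions the plane into at most $b$ cells of complexity at most $b$ such that:*

1. *every cell is a single point or contains at most $n/r$ of the points;*
2. *for every $t$, every set of complexity at most $t$ splits at most $c_t\sqrt r$ cells.*

*Proof.* Take a random sample $R$ of the points, whose size we fix below. Find $f$ of degree $O(\sqrt r)$ such that each component of $\mathbb R^2\setminus Z(f)$ contains at most $|R|/(2r)$ points of $R$. We may assume that $f$ is squarefree, so $Z(f)$ has finitely many singular points.

A cylindrical decomposition divides $Z(f)$ into $O_r(1)$ points and open arcs, with no singular point on an arc. Cut the arcs at $O(r)$ further points so that every open arc contains at most $|R|/(2r)$ points of $R$. The cells are the components of $\mathbb R^2\setminus Z(f)$, the arcs and the points. Their number and complexity are bounded by some $b$ that depends only on $r$.

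Sets of complexity at most $b$ have bounded VC-dimension. A sample $R$ of size depending only on $r$ therefore estimates all their frequencies within $1/(2r)$, with probability at least $1/2$. In that case Property 1 holds. Finding the cells is a constant-size problem of real algebra. We check Property 1 in time $O(n)$ and repeat if it fails.

For Property 2, let $g\ne0$ have degree at most $t$. The sign of $g$ is constant on each component of $\mathbb R^2\setminus Z(f)$ that misses $Z(g)$, and so on all but $O_t(\sqrt r)$ of them.

Each arc is connected and contains no singular point, so it lies on the zero set of a single irreducible factor $f_i$ of $f$. If $f_i$ divides $g$, then $g$ vanishes on the arc. Otherwise, $f_i$ and $g$ have at most $t\deg f_i$ common zeros by Bézout's theorem. Thus the sign of $g$ is constant on all but $t\deg f$ arcs. Single points are never split. Summing over the at most $t$ defining polynomials proves Property 2. ∎

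### 4.2 The Proof of Theorem 4.1

**Parameters.** Let $c=c_t$ and $\theta=\min\{1/4,\eta/9\}$. Fix $r\ge2$ with $c\le r^\theta$, and let $b$ be as in Lemma 4.4. Let $J$ be the least integer with
$$(c/\sqrt r)^J\le\varepsilon/4. \tag{3}$$
Since $c/\sqrt r\le r^{-1/4}$, we have $r^J=O(\varepsilon^{-4})$. Hence $J=O(\log\frac1\varepsilon)$ and $c^J=O(\varepsilon^{-4\theta})$.

Let $\mathcal F$ be the family of intersections of at most $J$ sets of complexity at most $b$. Its VC-dimension is at most some $d=O(J\log(2J))$ [BEHW89]. Set
$$L=c_0\Big(d\ln(2r^J)+\ln\frac{2J}\delta\Big),\qquad m=\Big\lceil\Big(\frac{4bJc^J}\varepsilon\Big)^2L\Big\rceil,\qquad \beta_j=r^{1-j},\qquad\pi_j=\sqrt{\frac{\beta_jL}m}.$$

**The learner.** Draw $m$ examples and apply Lemma 4.4 to their points. The cells that contain an example are the roots, at level 1. For a node $v$ of level $j<J$ that does not come from a single-point cell, apply Lemma 4.4 to the example points in $v$. The children of $v$ are its intersections with the resulting cells, keeping those that contain an example. Run Algorithm 2 on this forest.

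Each level takes expected time $O(m)$. The total is $O(mJ)=O(\varepsilon^{-2-\eta}\log\frac1\delta)$. To evaluate the hypothesis, follow one path of the forest.

**Sampling error.** By Property 1, a node of level $j$ that is not a single point has empirical mass at most $r^{-j}$. Hence every node of level $j$ has empirical mass at most $\beta_j$. All nodes belong to $\mathcal F$, which does not depend on the sample.

By the minimality of $J$, we have $r^{J-1}\le16c^{2J}/\varepsilon^2\le m/L$, so $\pi_j\le\beta_j$ for all $j$. Apply Corollary 2.2 with parameters $\beta_j$, $\pi_j$ and failure probability $\delta/(2J)$. The assumption of Claim 4.3 then holds with probability at least $1-\delta/2$.

**Comparison with the best concept.** Fix a set $C$ of complexity at most $t$ whose discrepancy is within $\varepsilon/4$ of the supremum. With probability at least $1-\delta/2$, we have $\hat\sigma(C)\ge\sigma(C)-\varepsilon/4$.

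If $C$ splits a node, it also splits the node's parent and the cell that defined the node. By Property 2, it therefore splits at most $(c\sqrt r)^j$ nodes of level $j$. So $\mathcal A(C)$ has at most $b(c\sqrt r)^{j-1}$ nodes of level $j$, and
$$\Pi(C)\le\sum_{j=1}^Jb(c\sqrt r)^{j-1}r^{-(j-1)/2}\sqrt{L/m}\le bJc^J\sqrt{L/m}\le\varepsilon/4.$$

An example in $C\setminus U(C)$ lies in a leaf that is split by $C$. Such a leaf is not a single point, so it has level $J$ and empirical mass at most $r^{-J}$. By (3),
$$\hat\mu(C\setminus U(C))\le(c\sqrt r)^Jr^{-J}\le\varepsilon/4.$$
Claim 4.3 now gives $\sigma(H)\ge\hat\sigma(C)-\varepsilon/2\ge\sigma(C)-3\varepsilon/4$, which proves the theorem. ∎

### 4.3 The Proof of Theorem 4.2

Use the dyadic squares of side $2^{-j}$ as level $j$, for $1\le j\le J$. A square split by a convex set $C\subseteq[0,1]^2$ meets the boundary of $C$, which has length at most 4. So $C$ splits $O(2^j)$ squares of level $j$. We can therefore choose $J=\log_2(1/\varepsilon)+O(1)$ so that $\mu(C\setminus U(C))\le\varepsilon/2$ for every convex $C$.

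Let $\beta_j=4^{-j}$ and $\pi_j=2^{-j}\sqrt{L/m}$. Here $L=\Theta(J+\log\frac1\delta)$ and $m=\Theta(J^2L/\varepsilon^2)$, with large enough constants. Then $\pi_j\le\beta_j$. Squares have bounded VC-dimension, so by Corollary 2.2 the assumption of Claim 4.3 holds with probability at least $1-\delta$.

The antichain $\mathcal A(C)$ has $O(2^j)$ nodes of level $j$, so $\Pi(C)=O(J\sqrt{L/m})\le\varepsilon/4$. Claim 4.3 gives $\sigma(H)\ge\sigma(C)-\varepsilon$ for every convex $C$. The forest has $O(\varepsilon^{-2})$ nodes, and all scores are computed in time $O(mJ)$. ∎

## 5 Convex Hypotheses and Cliques

**Theorem 5.1.** *Fix $\alpha\ge1$ and an integer $q\ge1$. Suppose that one of the following runs in time $O(\varepsilon^{-\alpha})$ with failure probability $1/3$:*

1. *a distribution-free agnostic learner for triangles that always outputs a convex polygon, with any number of vertices;*
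2. *a distribution-free distance approximation algorithm for a class that contains all triangles and only convex sets.*

*Then a bounded-error algorithm detects $3q$-cliques in $n$-vertex graphs in time $\tilde O(n^{\alpha(q+1)})$.*

The first case includes proper learners for $\mathcal C_k$, for every fixed $k\ge3$. Fix a graph $G$ on $\{0,\dots,n-1\}$, with $n$ large. Let $N=(2n)^q$ and $M=4nN$, and write $[N]=\{1,\dots,N\}$.

### 5.1 From Cliques to Linear Forms

**Lemma 5.2.** *Let $E=\binom{3q}2$. In time $\tilde O(M)$, one can compute vectors $w^e\in\{0,\dots,2n\}^3$ and sets $Y_e\subseteq[M]$, for $e\in[E]$, with the following properties. Each $w^e$ has one or two nonzero entries. The graph $G$ has a $3q$-clique if and only if some $x\in[N]^3$ satisfies $\langle w^e,x\rangle\in Y_e$ for all $e$.*

*Proof.* Choose distinct primes $\rho_z\in[n,2n]$, one for each $z=(i,a)\in[3]\times[q]$. Let $u_z=x_i\bmod\rho_z$. By the Chinese remainder theorem, every assignment of vertices to the $3q$ indices arises from some $x\in[N]^3$.

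Let $e$ range over the unordered pairs of indices $z=(i,a)$ and $z'=(i',a')$.

- If $i=i'$, use the form $\langle w^e,x\rangle=x_i$.
- If $i\ne i'$, use the form $\langle w^e,x\rangle=\rho_{z'}x_i+\rho_zx_{i'}$.

In both cases the value lies in $[M]$. Its residue modulo $\rho_z$ determines $u_z$, and its residue modulo $\rho_{z'}$ determines $u_{z'}$. Let $Y_e$ be the set of values for which $u_z$ and $u_{z'}$ are adjacent vertices of $G$. ∎

### 5.2 From Linear Forms to Weighted Points

**Lemma 5.3.** *In time $\tilde O(M)$, one can compute an integer $\Theta$ and a set of points with integer weights of total absolute value $W=O(M)$, with the following properties. The coordinates are rationals with $O(\log n)$ bits. No convex set has weight more than $\Theta$. If $G$ has a $3q$-clique, some triangle has weight $\Theta$. Otherwise, every convex set has weight at most $\Theta-1$.*

*Proof.* Let $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$, and $v_e=\sum_iw^e_ia_i$. Call a convex set *anchored* if it contains the three points $a_i/N$. An anchored set contains the origin. It also contains each $v_e/M$, because $\sum_iw^e_i\le M/N$.

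A *comb* with direction $v$ and length $R$ consists of the points $v/s$ for $s\in[R]$. We use a comb of length $N$ for each $a_i$ and a comb of length $M$ for each $v_e$. An anchored set $K$ contains exactly those points of a comb whose index $s$ is at least some threshold in $[R]$. Denote these thresholds by $x_i$ for $a_i$ and by $s_e$ for $v_e$.

The identity
$$\frac{v_e}{\langle w^e,x\rangle}=\sum_i\frac{w^e_ix_i}{\langle w^e,x\rangle}\cdot\frac{a_i}{x_i}$$
writes a point of the comb of $v_e$ as a convex combination of points of $K$. Hence
$$s_e\le\langle w^e,x\rangle. \tag{4}$$
Conversely, for any $x\in[N]^3$, consider the triangle $\Delta_x$ with vertices $a_i/x_i$. It is anchored, has thresholds $x_1,x_2,x_3$, and has the origin in its interior. Since $w^e$ has a zero entry, the displayed point lies on the boundary of $\Delta_x$. So $\Delta_x$ attains equality in (4) for all $e$.

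Given a function $\phi:[R]\to\mathbb Z$, put $\phi(R+1)=0$ and give the point $v/s$ weight $\phi(s)-\phi(s+1)$. The comb then contributes $\phi(\text{threshold})$ to the weight of an anchored set. We use
$$\phi(s)=s+\mathbf 1_{Y_e}(s)\quad\text{for }v_e,\qquad\qquad\phi(s)=-s\sum_ew_i^e\quad\text{for }a_i.$$
The total absolute weight of the combs is some $W_0=O(EM)=O(M)$. An anchored set has weight
$$\sum_e\Big(s_e-\langle w^e,x\rangle+\mathbf 1_{Y_e}(s_e)\Big).$$
By (4), each term is at most 1. It equals 1 exactly when $s_e=\langle w^e,x\rangle\in Y_e$. By Lemma 5.2, the sum is at most $E-1$ if $G$ has no $3q$-clique. If $G$ has one, the sum equals $E$ for some triangle $\Delta_x$.

Finally, add weight $W_0+1$ at each point $a_i/N$, and set $\Theta=3(W_0+1)+E$. A convex set that is not anchored has weight at most $2(W_0+1)+W_0<\Theta$. Merge coincident points by adding their weights. ∎

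### 5.3 The Proof of Theorem 5.1

Let $\mathcal D$ choose each point of Lemma 5.3 with probability proportional to the absolute value of its weight. Label a point of the plane 1 exactly when it carries positive weight. After $\tilde O(W)$ preprocessing, a sample or a label query takes logarithmic time. The discrepancy of a set is its weight divided by $W$.

Run the given algorithm with $\varepsilon=1/(3W)$. In the first case, compute the weight of the output polygon in $\tilde O(W)$ additional time, and accept if it is $\Theta$. Without a clique this never happens. With a clique, the weight is an integer that is at least $\Theta-1/3$ with probability at least $2/3$.

In the second case, let $W^+$ be the total positive weight. The distance to the class is $(W^+-\Theta)/W$ if there is a clique, and at least $(W^+-\Theta+1)/W$ otherwise. An estimate within $\pm\varepsilon$ distinguishes the two.

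Since $W=O(n^{q+1})$, the total time is $\tilde O(n^{\alpha(q+1)})$. ∎

## References

[AMS13] P. K. Agarwal, J. Matoušek, M. Sharir. On range searching with semialgebraic sets II. *SIAM J. Comput.*, 2013.

[AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

[BDT16] A. Backurs, N. Dikkala, C. Tzamos. Tight hardness results for maximum weight rectangles. *ICALP*, 2016.

[BEHW89] A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM*, 1989.

[BGM+98] N. Bshouty, S. Goldman, H. D. Mathias, S. Suri, H. Tamaki. Noise-tolerant distribution-free learning of general geometric concepts. *J. ACM*, 1998.

[BMR22] P. Berman, M. Murzabulatov, S. Raskhodnikova. Tolerant testers of image properties. *ACM Trans. Algorithms*, 2022.

[CW89] B. Chazelle, E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.*, 1989.

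[DG95] D. Dobkin, D. Gunopulos. Concept learning with geometric hypotheses. *COLT*, 1995.

[Don99] D. Donoho. Wedgelets: nearly minimax estimation of edges. *Ann. Statist.*, 1999.

[EGR25] T. Eden, L. Glinskih, S. Raskhodnikova. Fast agnostic learners in the plane. arXiv:2510.18057.

[EOS86] H. Edelsbrunner, J. O'Rourke, R. Seidel. Constructing arrangements of lines and hyperplanes with applications. *SIAM J. Comput.*, 1986.

[Fis26] N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.

[FK96] P. Fischer, S. Kwek. Minimizing disagreement for geometric regions using dynamic programming, with applications to machine learning and computer graphics. eCOLT report eC-TR-96-004, 1996.

[FPR26] R. Ferreira Pinto Jr., D. Palit, S. Raskhodnikova. Computational complexity in property testing. *SODA*, 2026.

[GK15] L. Guth, N. H. Katz. On the Erdős distinct distances problem in the plane. *Ann. of Math.*, 2015.

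[GO95] A. Gajentaan, M. Overmars. On a class of $O(n^2)$ problems in computational geometry. *Comput. Geom.*, 1995.

[Hau92] D. Haussler. Decision theoretic generalizations of the PAC model for neural net and other learning applications. *Inf. Comput.*, 1992.

[HW87] D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.*, 1987.

[KSS94] M. Kearns, R. Schapire, L. Sellie. Toward efficient agnostic learning. *Mach. Learn.*, 1994.

[LLS01] Y. Li, P. Long, A. Srinivasan. Improved bounds on the sample complexity of learning. *J. Comput. Syst. Sci.*, 2001.

[Mat92] J. Matoušek. Efficient partition trees. *Discrete Comput. Geom.*, 1992.

[MP21] M. Matheny, J. M. Phillips. Approximate maximum halfspace discrepancy. *ISAAC*, 2021.

[NP85] J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolin.*, 1985.

[Ope26] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.

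[PRR06] M. Parnas, D. Ron, R. Rubinfeld. Tolerant property testing and distance approximation. *J. Comput. Syst. Sci.*, 2006.

[SB14] S. Shalev-Shwartz, S. Ben-David. *Understanding Machine Learning.* Cambridge University Press, 2014.

[SN06] C. Scott, R. Nowak. Minimax-optimal classification with dyadic decision trees. *IEEE Trans. Inf. Theory*, 2006.

[ST12] J. Solymosi, T. Tao. An incidence theorem in higher dimensions. *Discrete Comput. Geom.*, 2012.
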